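\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\cyc}{\operatorname{cyc}}

\title{Enumerating Embeddings of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complete graph $K_n$ has $(e^{-2}n+o(n))^{n^2/3}$ orientable embeddings of minimum genus. For $n\equiv0,3,4,7\pmod{12}$ these are its triangular embeddings, for which earlier constructions gave $n^{cn^2}$ examples with a small constant $c$, and only for special $n$. More generally, we determine the number of embeddings of $K_n$ of every given genus, up to a factor $e^{o(n^2)}$.
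\end{abstract}

\maketitle

\section{Introduction}

An \emph{embedding} of a connected graph is a drawing without crossings on a closed oriented surface, in which every face is a disc. Combinatorially, it is a \emph{rotation system}: a cyclic permutation $\pi_v$ of the neighbours of each vertex $v$. The faces are traced by following each arc $x\to v$ with the arc $v\to\pi_v(x)$ (see \cite{MT01} for background). Thus $K_n$ has $(n-2)!^n$ embeddings, and an embedding of genus $g$ has
\begin{equation}\label{eq:euler}
f=\binom n2-n+2-2g
\end{equation}
faces. Let $a(n,g)$ be the number of embeddings of $K_n$ with genus $g$. Since $1\le f\le n(n-1)/3$, this vanishes unless
\[g_{\min}:=\Big\lceil\frac{(n-3)(n-4)}{12}\Big\rceil\le g\le\Big\lfloor\frac{(n-1)(n-2)}4\Big\rfloor=:g_{\max}.\]
The Map Colour Theorem of Ringel and Youngs~\cite{Rin74} says that $a(n,g_{\min})>0$. If $n\equiv 0,3,4,7\pmod{12}$, the embeddings of genus $g_{\min}$ are those in which every face is a triangle.

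The number of minimum genus embeddings has been studied for a long time. Bonnington, Grannell, Griggs and \v Sir\'a\v n~\cite{BGGS00} constructed $2^{n^2/54-O(n)}$ triangular embeddings for $n\equiv7,19\pmod{36}$. Korzhik and Voss~\cite{KV01,KV02} used current graphs to obtain $2^{\Omega(n)}$ minimum genus embeddings in other residue classes, including non-triangular ones. Grannell and Griggs~\cite{GG08} and Grannell and Knor~\cite{GK10,GK12} then obtained $n^{cn^2}$ triangular embeddings for certain infinite families of $n$ and small constants $c>0$. On the other hand, there are at most $n^{n^2/3}$ triangular embeddings (see \cite{GG08}). To our knowledge it has remained open whether the exponent $n^2/3$ is correct, and even whether a bound $n^{\Omega(n^2)}$ holds for all $n$. We answer both questions and also find the next term.

\begin{theorem}\label{thm:min}
As $n\to\infty$ through all integers,
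\[a(n,g_{\min})=\big(e^{-2}n+o(n)\big)^{n^2/3}.\]
\end{theorem}

The same estimate holds for isomorphism classes, as a factor $2\cdot n!$ is negligible. We do not use the Ringel--Youngs theorem, so we also obtain a new proof of it for large $n$. This proof does rely on a deep theorem of Keevash~\cite{Kee18b}.

The sequence $(a(n,g))_g$ is the \emph{genus distribution} of $K_n$, in the terminology of Gross and Furst~\cite{GF87}. Nearly all its mass lies close to $g_{\max}$, because a random embedding has few faces~\cite{Sta91,CHMMS24}. We estimate every term. For $0<x<1$ and $0\le\varphi\le1/3$, define
\[\lambda(x)=\sum_{k\ge3}\frac{x^k}{k},\qquad
\psi(\varphi)=\varphi-1-\varphi\log\varphi+\inf_{0<x<1}\big(\varphi\log\lambda(x)-\log x\big).\]
The function $\psi$ is continuous, with $\psi(0)=-1$ and $\psi(1/3)=-2/3$ (Lemma~\ref{lem:opt}).

\begin{theorem}\label{thm:all}
Uniformly over $g_{\min}\le g\le g_{\max}$, with $f$ given by \eqref{eq:euler} and $\varphi=f/(n(n-1))$,
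\[a(n,g)=n^{n^2-2f}\exp\big(\psi(\varphi)n^2+o(n^2)\big).\]
\end{theorem}

\subsection{Discussion of proof techniques}
Our starting point is the enumeration of linear spaces by Kwan, Sah and Sawhney~\cite{KSS}. They count decompositions of $K_n$ into cliques of mixed sizes. Two sizes contribute the same power of $n$, so the answer comes from an optimal mixture of them. Their upper bound rests on the observation that if the blocks of \emph{any} decomposition are revealed in a random order, then the unrevealed part stays quasirandom.

The faces of an embedding decompose the complete digraph into closed walks. If there are $s_k$ faces of length $k$, the same reasoning predicts about
\[e^{-n^2}\prod_{k\ge3}\frac{(n^k/k)^{s_k}}{s_k!}\]
embeddings. When the $s_k$ have order $n^2$, the power of $n$ here is $n^{n^2-2f}$, however the $f$ faces are divided among the lengths. So in our problem \emph{all} sizes tie, and $\psi$ comes from optimising the mixture. In Section~\ref{sec:upper} we prove the upper bound by the random ordering argument. Unlike the large cliques in \cite{KSS}, long faces are not negligible, so we cut them into short segments.

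For the lower bound (Section~\ref{sec:lower}) we run a random removal process for each face length, as in \cite{KSS,Kee18a}. This gives packings of cycles that extend to embeddings of roughly the desired genus, and the genus can then be \emph{raised} to the exact value at little cost. Near-perfect packings of cycles were used earlier to estimate the genus of random graphs \cite{AG95,RT95}.

This argument cannot reach $g_{\min}$, where there is no slack. Keevash's theorem can complete a packing of triangles to a decomposition, but the resulting permutations $\pi_v$ need not be cyclic, and then the triangles do not form a surface. In Section~\ref{sec:min} we plant small \emph{switches} in advance, each made of two octahedral (Pasch) trades. We wire them together so that every cycle of every $\pi_v$ must pass through a switch belonging to $v$, whichever decomposition Keevash's theorem returns. The cycles can then be merged as in the usual construction of an Euler tour.

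\subsection{Notation}
Asymptotics are as $n\to\infty$, and $n$ is always large. Logarithms are natural, $0\log0=0$, and $\tilde O(\cdot)$ hides a fixed power of $\log n$. We write $a\pm b$ for a quantity in $[a-b,a+b]$.

An \emph{arc} is an ordered pair of distinct elements of $[n]=\{1,\dots,n\}$, and $M=n(n-1)$ is the number of arcs. A digraph is \emph{balanced} if every in-degree equals the corresponding out-degree. We write $(x,y,z)$ for the directed triangle $x\to y\to z\to x$.

A \emph{packing} is a family of closed directed walks, taken up to cyclic shift, in which no arc is used twice. It is a \emph{decomposition} if it uses every arc. The \emph{link} of $v$ is the digraph on $[n]\setminus\{v\}$ that has a \emph{step} $x\to y$ whenever $x\to v\to y$ is part of a walk in the packing. A link is a disjoint union of directed paths (possibly single vertices) and cycles. A packing is \emph{acyclic} if no link contains a cycle. Embeddings of $K_n$ are exactly the decompositions in which every link is a single cycle.

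\section{The upper bound}\label{sec:upper}

\subsection{Revealing the faces in a random order}
Let $K=\lceil\log^2n\rceil$, and call a face \emph{short} if its length is at most $K$. For each embedding, fix a way to cut every other face, of length $k$ say, into $\lceil k/K\rceil$ consecutive \emph{segments} with at most $K$ arcs each. There are at most $2M/K$ segments. The \emph{pieces} of the embedding are its short faces and its segments. The next lemma is our version of \cite[Lemma~2.3]{KSS}.

\begin{lemma}\label{lem:order}
Fix any embedding, and give its pieces independent uniformly random labels in $[K]$. Let $D_i$ consist of the arcs in pieces with label at most $i$, and let $p_i=i/K$. With probability $1-o(1)$, the following hold for all $i\in[K]$.
\begin{enumerate}
\item Every out-degree in $D_i$ is $p_in\pm n^{2/3}$.
\item For $3\le k\le K$, there are at most $(1+n^{-1/4})(p_in)^k$ closed walks $v_0\to\dots\to v_{k-1}\to v_0$ in $D_i$.
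\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(u,v)$ \emph{heavy} if there are more than $n^{1/2}$ vertices $w$ for which $u\to w$ and $w\to v$ lie in the same piece. There are at most $MK$ such triples $(u,w,v)$ in total, so at most $Kn^{3/2}$ pairs are heavy. If $(u,v)$ is not heavy, the expected number of walks $u\to w\to v$ in $D_i$ is at most $p_i^2n+n^{1/2}$.

This number of walks depends on at most $2n$ labels, each of which affects it by at most $K$. The same is true of each out-degree. By the bounded differences inequality and a union bound, with probability $1-o(1)$ we have (1), and every pair that is not heavy is joined by at most $p_i^2n+2n^{2/3}$ such walks.

Put $\Delta=p_in+n^{2/3}$. Distinguishing whether $(v_{k-2},v_0)$ is heavy, the number of closed walks in (2) is at most
\[n\Delta^{k-2}(p_i^2n+2n^{2/3})+Kn^{3/2}\Delta^{k-2}=\big(1+\tilde O(n^{-1/3})\big)(p_in)^k.\qedhere\]
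\end{proof}

\begin{lemma}\label{lem:count}
For $0\le s\le M/3$, the number of embeddings with exactly $s$ short faces is at most $n^{M-2s}\exp(M\psi(s/M)+o(n^2))$.
\end{lemma}
\begin{proof}
An embedding is determined by its pieces and the successor of each segment, and there are at most $M^{2M/K}=e^{o(n^2)}$ choices for the successors. Call a labelling \emph{good} if it satisfies Lemma~\ref{lem:order}. Each embedding under consideration has at least $K^s/2$ good labellings, so we count families of pieces with a good labelling.

Suppose there are $s_{ik}$ short faces and $r_{ik}$ segments with label $i$ and length $k$. By Lemma~\ref{lem:order}(1), the number $m_i=\sum_kk(s_{ik}+r_{ik})$ is $n^2/K\pm2n^{5/3}$. Hence
\[\prod_{i=1}^Kp_i^{m_i}=\exp\Big(\frac{n^2}K\log\frac{K!}{K^K}+o(n^2)\Big)=e^{-M+o(n^2)}.\]
Choose the pieces in decreasing order of label. When we reach label $i$, the digraph $D_i$ is known. It contains at most $(1+n^{-1/4})(p_in)^k/k$ possible faces of length $k$, since each face gives $k$ distinct closed walks. It also contains at most $2n(p_in)^k$ possible segments of length $k$. So the number of choices is at most
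\[\prod_{i,k}\frac{\big((1+n^{-1/4})(p_in)^k/k\big)^{s_{ik}}}{s_{ik}!}\big(2n(p_in)^k\big)^{r_{ik}}
=n^Me^{-M+o(n^2)}\prod_{i,k}\frac{k^{-s_{ik}}}{s_{ik}!}.\]

There are $e^{o(n^2)}$ arrays $(r_{ik})$. To sum over $(s_{ik})$, take any $0<x<1$. Since $\sum s_{ik}=s$ and $\sum ks_{ik}\le M$, the multinomial theorem gives
\[\sum_{(s_{ik})}\prod_{i,k}\frac{k^{-s_{ik}}}{s_{ik}!}\le x^{-M}\frac{(K\lambda(x))^s}{s!}.\]
Now divide by $K^s/2$, use $s!\ge(s/e)^s$ and $M^s=n^{2s}e^{O(n)}$, and take the infimum over $x$.
\end{proof}

\subsection{Optimising over face lengths}
The second part of the next lemma supplies the mixture for our lower bound. In it, $\rho_k$ represents the proportion of arcs lying in faces of length $k$.

\begin{lemma}\label{lem:opt}
The function $\psi$ is continuous on $[0,1/3]$, with $\psi(0)=-1$ and $\psi(1/3)=-2/3$. Moreover, for every $\eps>0$ there is $L$ such that for all $0<\varphi<1/3$ there are $\rho_3,\dots,\rho_L\ge0$ with
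\[\sum_k\frac{\rho_k}k=\varphi,\qquad\sum_k\rho_k\le1-\frac{1-3\varphi}L,\qquad
\varphi-1-\sum_k\frac{\rho_k}k\log\rho_k\ge\psi(\varphi)-\eps.\]
\end{lemma}
\begin{proof}
As $\lambda(x)\ge x^3/3$, the infimum defining $\psi$ is at least $-\varphi\log3$. Being an infimum of affine functions of $\varphi$, it is concave and upper semicontinuous, hence continuous on $[0,1/3]$. The values at $0$ and $1/3$ follow by letting $x\to1$ and $x\to0$ respectively.

For $0<\varphi<1/3$, the intermediate value theorem gives $x\in(0,1)$ with $(1-x)\lambda(x)/x^3=\varphi$. Set $r_k=(1-x)x^{k-3}=\varphi x^k/\lambda(x)$ for $k\ge3$. Then $\sum r_k=1$, $\sum r_k/k=\varphi$, and
\begin{equation}\label{eq:geometric}
\varphi-1-\sum_{k\ge3}\frac{r_k}k\log r_k=\varphi-1+\varphi\log\frac{\lambda(x)}\varphi-\log x\ge\psi(\varphi).
\end{equation}
Let $\rho_k=(1-1/L)r_k$ for $4\le k\le L$, and define $\rho_3$ by $\sum\rho_k/k=\varphi$. Then $0\le\rho_3-r_3\le4/L$, and
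\[1-\sum_k\rho_k\ge\frac1L\sum_{k\ge4}\Big(1-\frac3k\Big)r_k=\frac{1-3\varphi}L.\]
By the inequality $-r\log r\le\sqrt r$ and Cauchy--Schwarz, the terms $k>L$ contribute at most $L^{-1/2}$ to \eqref{eq:geometric}, and rescaling the terms $4\le k\le L$ loses at most $1/L$. The change in the term $k=3$ also tends to zero uniformly as $L\to\infty$.
\end{proof}

\subsection{Deducing the upper bound}
\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:min} and~\ref{thm:all}]
An embedding with $f$ faces has between $f-M/K$ and $f$ short faces. Sum Lemma~\ref{lem:count} over this range, using $n^{2M/K}=e^{o(n^2)}$ and the uniform continuity of $\psi$. For Theorem~\ref{thm:min}, note that $f=M/3-O(1)$ when $g=g_{\min}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Removing random cycles}
We use the random greedy matching process. The analysis is of a standard kind (compare \cite{BB19,Kee18a}), but we include it because we must also control the links. Here a $k$-cycle is a directed cycle with $k$ distinct vertices.

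\begin{lemma}\label{lem:process}
Fix $k\ge3$ and $A\ge1$. Let $D$ be a digraph on $[n]$ with $N\ge n^2(\log n)^{-A}$ arcs. Let $\mc C$ be a set of $k$-cycles of $D$ such that every arc of $D$ lies in $(1\pm n^{-1/4})\Delta$ of them, where $\Delta\ge n^{k-2}(\log n)^{-A}$. Let $\mc F_0$ be an acyclic packing that uses no arc of $D$, and let $s$ be a positive integer with $p:=1-ks/N\ge(\log n)^{-A}$.

Then there are at least $\Delta^se^{s-N-o(n^2)}$ packings $\mc F\subseteq\mc C$ such that
\begin{enumerate}
\item $s-n^{3/2}\le|\mc F|\le s$;
\item $\mc F_0\cup\mc F$ is acyclic;
\item the arcs of $D$ not used by $\mc F$ form a digraph with out-degrees at most $3pn$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of $s$ rounds, choose a uniformly random member of $\mc C$ all of whose arcs survive, and delete its arcs. We \emph{keep} the chosen cycle if it forms an acyclic packing with $\mc F_0$ and the cycles kept so far. Otherwise we \emph{discard} it.

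Put $p_i=1-ki/N$ and $\eps_i=n^{-1/5}p_i^{-8k}\le n^{-1/6}$. After $i$ rounds, let $d_i(e)$ be the number of surviving members of $\mc C$ through a surviving arc $e$. Stop the process if ever $d_i(e)\ne(1\pm\eps_i)p_i^{k-1}\Delta$. Until then, the number of surviving members of $\mc C$ is
\begin{equation}\label{eq:Q}
Q_i=(1\pm\eps_i)p_i^kN\Delta/k,
\end{equation}
and each surviving arc is deleted in the next round with probability $(1\pm3\eps_i)k/(p_iN)$.

We first show that stopping is unlikely. Two arcs lie in $O(n^{k-3})$ common $k$-cycles. So the expected decrease in $d_i(e)$, counted only when $e$ survives the round, is
\[(1\pm6\eps_i)k(k-1)p_i^{k-2}\Delta/N.\]
In the same round, $p_i^{k-1}\Delta$ decreases by $(1+o(\eps_i))k(k-1)p_i^{k-2}\Delta/N$, while $\eps_ip_i^{k-1}\Delta$ increases by at least $7k^2\eps_ip_i^{k-2}\Delta/N$. The arc $e$ survives with probability $1-o(\eps_i)$. Therefore the two sequences
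\[\pm\big(d_i(e)-p_i^{k-1}\Delta\big)-\eps_ip_i^{k-1}\Delta,\]
frozen when the process stops or just before $e$ is deleted, are supermartingales. They start below $-n^{-1/5}\Delta/2$. Their increments are $O(n^{k-3})$ and have expected absolute value $O(\Delta/N)$, so their conditional variances sum to $O(n^{k-3}\Delta)$. By Freedman's inequality~\cite{Fre75}, each becomes positive with probability at most $e^{-\sqrt n}$. So with probability $1-o(1)$ the process is never stopped.

Next, let $Y_i$ count the surviving arcs leaving a given vertex. The expected increase of $Y_i/p_i$ in a round is at most $\tilde O(n^{5/6}/N)$. Its centred increments are $\tilde O(1)$, with conditional variances summing to $\tilde O(n)$. By Freedman's inequality again, with probability $1-o(1)$ we have $Y_s\le2pn$ at every vertex.

A cycle is discarded only if it has consecutive vertices $x,v,y$ such that the current link of $v$ has a maximal path from $y$ to $x$. Given $v$, each of $x,y$ then determines the other. So at any time only $O(n^{k-2})$ cycles through a given vertex would be discarded, and one of them is chosen with probability $\tilde O(n^{-2})$. By a Chernoff bound, with probability $1-o(1)$ each vertex lies in at most $n^{1/2}$ discarded cycles.

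If all these events hold, the kept cycles satisfy (1)--(3). By \eqref{eq:Q}, the number of such runs of the process is at least
\[\frac12\prod_{i<s}\frac{(1-n^{-1/6})p_i^kN\Delta}k\ge(s\Delta)^se^{-N-o(n^2)},\]
where we used $N/k\ge s$ and $\sum_{i<s}k\log p_i\ge N\int_0^1\log(1-u)\,du=-N$. Each packing comes from at most $s!\,n^{O(n^{3/2})}$ runs, and Stirling's formula completes the proof.
\end{proof}

\subsection{Completing a packing and adjusting the genus}
The proof of the next lemma is the face-tracing argument familiar from work on random embeddings \cite{Sta91,CHMMS24}.

\begin{lemma}\label{lem:extend}
An acyclic packing that leaves $m$ arcs unused extends to at least $\frac12n^{-n}(m/(en))^m$ embeddings having at most $2n(2+\log n)$ additional faces.
\end{lemma}
\begin{proof}
The link of $v$ consists of $d_v\ge1$ paths, where $\sum d_v=m$. By convexity there are $\prod(d_v-1)!\ge n^{-n}(m/(en))^m$ extensions.

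Generate a uniformly random extension one step at a time. While a link has $j\ge2$ paths, take one of them and choose its successor uniformly from the other $j-1$. When $j=1$, close the link. At most one choice at each step completes a face, so the expected number of new faces is at most $n(2+\log n)$. Apply Markov's inequality.
\end{proof}

The following combines Xuong's insertion of adjacent edges~\cite{Xuo79} with Duke's interpolation argument~\cite{Duk66}.

\begin{lemma}\label{lem:adjust}
Suppose an embedding of $K_n$ has $f'$ faces, and let $1\le f\le f'$ with $f\equiv f'\pmod2$. By deleting and reinserting at most $f'-f+2n$ edges, we can obtain an embedding with exactly $f$ faces.
\end{lemma}
\begin{proof}
Among connected embedded graphs, inserting or deleting an edge changes the number of faces by one. Deleting an edge between two different faces, or inserting one between corners of two different faces, decreases it.

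Delete all but one of the edges at a vertex $z$. Then delete edges between different faces until at most $\max(1,f-1)$ faces remain. Such edges are not bridges, so the graph stays connected. The set $Y$ of deleted edges has size at most $f'-f+2n$. It forms a connected graph, since it joins $z$ to all other vertices but one. So $Y$ can be partitioned into two-edge paths and at most one single edge.

A path $uvw$ can be reinserted without increasing the number of faces. Indeed, insert $uv$ anywhere. If this splits a face, then $v$ meets two different faces, so $vw$ can be inserted between different faces. Otherwise, insert $vw$ anywhere. Reinserting all of $Y$ gives at most $\max(2,f)$ faces, and hence at most $f$ by parity.

Finally, pass from the original embedding to the new one by moving the ends of edges in $Y$ one at a time. Each move changes the number of faces by $0$ or $\pm2$, so at some point there are exactly $f$ faces.
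\end{proof}

A given embedding can be reached from at most $n^{5r}$ others by moving at most $r\ge1$ edges. So to prove a lower bound on $a(n,g)$ up to a factor $e^{o(n^2)}$, \emph{it suffices to count embeddings with between $f$ and $f+n^2/\log^2n$ faces}.

\subsection{Deducing the lower bound}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}, assuming Theorem~\ref{thm:min}]
If $\varphi\ge1/3-(\log n)^{-2}$, the result follows from Theorem~\ref{thm:min}, the preceding observation and the continuity of $\psi$.

Otherwise, fix $\eps>0$ and take $L,\rho_3,\dots,\rho_L$ from Lemma~\ref{lem:opt}. Put $\gamma=(\log n)^{-3}$ and
\[s_k=\lceil\rho_kM/k+n^{3/2}\rceil,\qquad N_k=ks_k+\lceil\gamma M\rceil,\qquad N_*=M-\sum_{k=3}^LN_k\ge\gamma M.\]
Write $q_k=N_k/M$ and $q_*=N_*/M$. Consider the partitions of all arcs into digraphs $D_3,\dots,D_L,D_*$ of sizes $N_3,\dots,N_L,N_*$.

In almost all such partitions, each $D_k$ has out-degrees $q_kn\pm n^{2/3}$, and has $q_k^2n\pm n^{2/3}$ two-arc paths from each vertex to each other vertex. This follows from Chernoff bounds for independently assigned arcs, after conditioning on the class sizes, an event of probability $n^{-O(1)}$. Choosing vertices one at a time, we see that each arc of $D_k$ then lies in $(1\pm n^{-1/4})q_k^{k-1}n^{k-2}$ of its $k$-cycles.

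For each such partition, apply Lemma~\ref{lem:process} to $D_3,\dots,D_L$ in turn, with $\mc F_0$ the union of the packings already chosen. The result is an acyclic packing with between $f$ and $f+O(n^{3/2})$ members. It arises from at most $n^{O(\gamma M)}=e^{o(n^2)}$ partitions, because it misses only $O(\gamma M)$ arcs outside $D_*$. Extend it by Lemma~\ref{lem:extend}. Each resulting embedding has between $f$ and $f+O(n^{3/2})$ faces, and arises from at most $M^{O(n\log n)}$ packings.

Up to an error $o(n^2)$, the logarithm of the number of embeddings obtained is therefore at least
\begin{multline*}
-\sum_kN_k\log q_k-N_*\log q_*+\sum_k\Big(s_k\log\big(q_k^{k-1}n^{k-2}\big)+s_k-N_k\Big)+N_*\big(\log(q_*n)-1\big)\\
=(M-2f)\log n+M\Big(\varphi-1-\sum_k\frac{\rho_k}k\log\rho_k\Big)+o(n^2).
\end{multline*}
The last bracket is at least $\psi(\varphi)-\eps$, and $\eps$ was arbitrary.
\end{proof}

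\section{Embeddings of minimum genus}\label{sec:min}

It remains to prove the lower bound in Theorem~\ref{thm:min}.

\subsection{Three tools}
We need the following weak form of Keevash's partite decomposition theorem \cite[Theorem~1.7]{Kee18b}, specialised to triangles.

\begin{theorem}[Keevash]\label{thm:keevash}
There are an integer $h\ge4$ and a constant $\alpha>0$ such that the following holds for large $n$ and $n^{-\alpha}\le d\le\alpha$. Let $G$ be a tripartite graph whose parts have sizes between $n/4$ and $n$. Suppose that each vertex has equally many neighbours in the two other parts. Suppose also that for each part $U$, every set $S$ of at most $h$ vertices outside $U$ has $(1\pm d^{1/\alpha})d^{|S|}|U|$ common neighbours in $U$. Then the edges of $G$ can be partitioned into triangles.
\end{theorem}

A \emph{template} is a graph whose vertices are the \emph{roots} $1,\dots,n$ and some \emph{free} vertices. To \emph{place} a template, we map each root to itself and then map the free vertices into $[n]$ one at a time. Different vertices may have the same image, but the edges must be mapped to distinct edges of $K_n$.

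\begin{lemma}\label{lem:place}
Let $0<\beta\le1$ and $n^{-1/2}\le\eta\le\beta^2/10^4$. Consider a template with at most $\eta n^2$ free vertices, in which roots have degree at most $\eta n$ and free vertices have degree at most $10$. Suppose that, whenever the already placed neighbours of the next free vertex have distinct images, it has at least $\beta n$ candidate images. These may depend on the earlier choices.

Then the template can be placed using candidate images, so that its image has maximum degree at most $50\eta n/\beta$.
\end{lemma}
\begin{proof}
Never use a vertex that is already the image of at least $4\eta n/\beta$ free vertices. This excludes at most $\beta n/4$ candidates and ensures the degree bound. Avoiding loops and used edges excludes at most $10(50\eta n/\beta+1)\le\beta n/4$ more. Finally, avoid the at most $100$ images of placed vertices that share a free neighbour with the current vertex. This keeps the images of the neighbours of every free vertex distinct, and some candidate always remains.
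\end{proof}

The third tool is a directed version of the regularity boosting of Glock, K\"uhn, Lo and Osthus~\cite{GKLO23}.

\begin{lemma}\label{lem:boost}
Let $D$ be a balanced digraph on $[n]$ with out-degrees at least $(1-\delta)n$, where $\delta=o(1)$. For some $\Delta=(1-O(\delta))n$, there is a set of directed triangles of $D$ covering each arc of $D$ exactly $(1\pm n^{-1/4})\Delta$ times.
\end{lemma}
\begin{proof}
Let $b$ be a real circulation supported on $D$. Put $\bar b(v)=n^{-1}\sum_yb(v,y)=n^{-1}\sum_xb(x,v)$ and $\mu=n^{-1}\sum_v\bar b(v)$. Give each triangle $(u,v,z)$ of $D$ the weight
\[\frac{b(u,v)+b(v,z)+b(z,u)-\bar b(u)-\bar b(v)-\bar b(z)+\mu}n.\]
For a fixed arc $u\to v$ of $D$, the sum of this expression over all $z\in[n]$ is $b(u,v)$. All but at most $2\delta n$ choices of $z$ give triangles of $D$. So subtracting the weighted triangles from $b$ leaves a circulation $b'$ on $D$ with $\|b'\|_\infty\le14\delta\|b\|_\infty$.

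Iterate, starting from the indicator function of $D$, and add up the weights. We obtain triangle weights $(1+O(\delta))/n$ that sum to exactly $1$ on each arc. For a suitable $\Delta=(1-O(\delta))n$, we may select each triangle independently with probability $\Delta$ times its weight. A Chernoff bound finishes the proof.
\end{proof}

\subsection{Reserving arcs}
Let $f_{\max}$ be the value of \eqref{eq:euler} at $g_{\min}$, and let $t=M-3f_{\max}\in\{0,\dots,5\}$. Fix a directed $(3+t)$-cycle $F^*$ and a directed Hamilton cycle $Z$ whose underlying edges are disjoint, and call these edges \emph{protected}. Our embeddings will consist of $F^*$ and triangles, so they will have exactly $f_{\max}$ faces. The cycle $Z$ will keep a leftover digraph connected.

Let $d=(\log n)^{-2}$. Choose a colouring $\kappa=(\kappa_0,\kappa_1,\kappa_2):[n]\to\mb Z_3^3$ with all classes of size $n/27\pm1$. An arc $u\to v$ is \emph{$j$-forward} if $\kappa_j(v)=\kappa_j(u)+1$. A digraph of $j$-forward arcs is tripartite, and all its triangles are directed. If it is balanced, its number of arcs is divisible by $3$.

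\begin{lemma}\label{lem:reserve}
There are balanced digraphs $X_0,X_1,X_2$, with $X_j$ consisting of $j$-forward arcs, whose underlying graphs are edge-disjoint, avoid the protected edges, and have the following property.

Let $c\in\mb Z_3^3$ and $r\le h$. Let $u_1,\dots,u_r$ be distinct vertices and $j_1,\dots,j_r$ be indices with $\kappa_{j_i}(u_i)\ne c_{j_i}$. Then $(1\pm n^{-1/4})d^rn/27$ vertices of colour $c$ are adjacent to $u_i$ in $X_{j_i}$ for every $i$.
\end{lemma}
\begin{proof}
Treat the unprotected edges independently. For each $j$ such that one orientation of the edge is $j$-forward, put that arc in $X_j$ with probability $d$, making these at most three events mutually exclusive. By Chernoff bounds, some outcome has the stated property with error $n^{-1/3}$. In particular, the in-degree and out-degree of each vertex in $X_j$ differ by at most $n^{2/3}$.

For each $j$, pair the units of excess out-degree with the units of excess in-degree. For each pair, form a template path from the first vertex $u$ to the second vertex $v$. Give it length $2$, $3$ or $4$, congruent to $\kappa_j(v)-\kappa_j(u)$ modulo $3$, and prescribe colours for its free vertices that make it $j$-forward. Place all these paths in their respective digraphs $X_j$ by Lemma~\ref{lem:place}, with $\eta=10n^{-1/3}$ and $\beta=d^2/30$. Deleting them balances each $X_j$ and changes degrees by only $\tilde O(n^{2/3})$.
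\end{proof}

Write $R=X_0\cup X_1\cup X_2$. It has maximum degree $O(dn)$ and contains no pair of opposite arcs.

\subsection{Planting switches}

\begin{lemma}\label{lem:switches}
There is an acyclic packing $\mc P$ of triangles, of maximum degree $O(dn)$ and using no arc of $R$ and no protected edge, with the following property.

Let $\mc D\supseteq\mc P$ be a decomposition with $f_{\max}$ members. Suppose that for every $v$, each cycle in the link of $v$ contains an out-neighbour of $v$ in $R$. Then $\mc P$ can be replaced by another packing of triangles on the same arcs so that $\mc D$ becomes an embedding.
\end{lemma}
\begin{proof}
We build $\mc P$ on a template and then place it.

\emph{Switches.} A switch has four distinct roots $a_0,a_1,a_2,a_3$, called its \emph{poles}, and four private free vertices $b_0,b_1,c_0,c_1$, called its \emph{inner} vertices. In state $\sigma\in\{0,1\}$ it consists of the eight triangles
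\[(a_i,b_j,c_l)\ \text{ for }i\in\{0,1\},\qquad(a_i,c_l,b_j)\ \text{ for }i\in\{2,3\},\qquad\text{where }j+l\equiv i+\sigma\pmod2.\]
Both states use the same $24$ arcs. In the link of each pole, the switch gives two steps, leading from two \emph{entries} to two \emph{exits}. At $a_0,a_1$ the entries are $c_0,c_1$ and the exits are $b_0,b_1$. At $a_2,a_3$ these roles are reversed. Flipping the state exchanges the ends of the two steps at every pole.

In the link of $b_j$, the switch gives two paths of length two, from $a_0$ to $a_2$ and from $a_1$ to $a_3$. In the link of $c_l$, it gives such paths from $a_2$ to $a_0$ and from $a_3$ to $a_1$. The endpoints of these \emph{inner paths} do not depend on the state.

\emph{Wires.} A wire at a root $v$ from $y$ to $x$ consists of the triangles $(y,v,z)$ and $(z,v,x)$, where $z$ is a private free vertex. It adds the path $y\to z\to x$ to the link of $v$. Its only arcs not meeting $z$ are $y\to v$ and $v\to x$.

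\emph{The template.} For $u\le n-5$, let $P(u)=\{u+1,u+2,u+3\}$. For $u$ in $U=\{n-4,\dots,n\}$, let $P(u)=U\setminus\{u,u^+\}$, where $u^+$ is the cyclic successor of $u$ in $U$. Each vertex lies in at most six sets $P(u)$. The sets $\{u\}\cup P(u)$ generate all even subsets of $[n]$ under symmetric difference: those with $u\le n-5$ reduce any even set to a subset of $U$, and the other five generate all pairs in $U$.

Let $m_v$ be the out-degree of $v$ in $R$ plus $2|\{u:v\in P(u)\}|$. Create switches $S(v,1),\dots,S(v,m_v)$ with $a_0=v$ and $\{a_1,a_2,a_3\}=P(v)$. We say that $v$ \emph{owns} them. The \emph{feeders} of $v$ are its out-neighbours in $R$, together with the two exits of $S(u,m_u)$ at $v$ for each $u$ with $v\in P(u)$. There are exactly $m_v$ feeders. Add the following wires at each root $v$.
\begin{itemize}
\item[(W1)] For each $u$ with $v\in P(u)$ and each $i<m_u$, add two wires matching the exits of $S(u,i)$ to the entries of $S(u,i+1)$.
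\item[(W2)] For each $i<m_v$, add a wire from the exit $b_0$ of $S(v,i)$ to the entry $c_0$ of $S(v,i+1)$.
\item[(W3)] For each $i\le m_v$, add a wire from the $i$th feeder of $v$ to the entry $c_1$ of $S(v,i)$.
\end{itemize}
No arc is used twice, since each entry and exit receives at most one wire at each pole. The only arcs used between roots are the reverses of the arcs of $R$.

We check that this packing is acyclic. The link of the private vertex $z$ of a wire is the path $x\to v\to y$. The wire also adds the step $z\to v$ at $y$ and the step $v\to z$ at $x$. Neither step lies on a cycle, because the arcs $y\to z$ and $z\to x$ are unused. Ignoring such steps, the link of an inner vertex consists of two disjoint paths. In the link of a root $v$, a wire that leaves a switch leads either to the next switch of the same owner, or from a switch not owned by $v$ to one owned by $v$. So this link has no cycle either.

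Add the protected edges to the template, and place it by Lemma~\ref{lem:place} with $\beta=1$ and $\eta=O(d)$. Since edges have distinct images, the link of a vertex of $K_n$ is the disjoint union of the links of its preimages. Let $\mc P$ be the image of our packing with all switches in state $0$. It is acyclic and has maximum degree $O(dn)$.

\emph{Every cycle meets an owned switch.} Let $\mc D$ be as in the statement. We claim that, for any choice of states, every cycle in the link of $v$ uses a step of a switch owned by $v$. By (W3), this holds for any cycle containing a feeder of $v$. A cycle that uses a step of $S(u,i)$ with $v\in P(u)$ follows the wires (W1) to a feeder. Finally, consider a cycle that uses no step of a switch with pole $v$. It meets switches only in inner paths. Replacing these by their versions in state $0$ gives a cycle in the original link, which also uses no switch owned by $v$. But that cycle contains a feeder by hypothesis, a contradiction.

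\emph{Correcting parities.} Let $\cyc(v)$ be the number of cycles in the link of $v$. The permutation that sends each arc to its successor in $\mc D$ has $f_{\max}$ cycles. It is the composition of arc reversal, a product of $\binom n2$ transpositions, with a permutation having $\sum_v\cyc(v)$ cycles. Comparing signs and using \eqref{eq:euler} gives $\sum_v\cyc(v)\equiv n\pmod2$. So $\cyc(v)$ is even for an even number of vertices.

Flipping $S(u,1)$ changes $\cyc(v)$ by one for $v\in\{u\}\cup P(u)$, and leaves all other values unchanged. Since these sets generate all even sets, we can make every $\cyc(v)$ odd.

\emph{Merging cycles.} Now treat the vertices $u$ one at a time. For $i=1,\dots,m_u$, flip $S(u,i)$ if its two steps in the link of $u$ lie on different cycles. This merges those two cycles. Afterwards the two steps of each owned switch lie on a common cycle, and by (W2) it is the same cycle for all of them. The claim then gives $\cyc(u)=1$.

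Since $\cyc(u)$ was odd, we made an even number of flips. For $v\in P(u)$, the switches of $u$ and the wires (W1) form two paths in the link of $v$, from the entries of $S(u,1)$ to the exits of $S(u,m_u)$. Each flip exchanges the ends of these paths, so an even number of flips leaves $\cyc(v)$ unchanged. At all other vertices only inner paths are affected. Thus treating $u$ changes no other value of $\cyc$, and at the end every link is a single cycle.
\end{proof}

\subsection{Covering the leftover arcs}
Let $D$ consist of all arcs not used by $\mc P$, $F^*$, $Z$ or $R$. It is balanced and has out-degrees $(1-O(d))n$. Set $A=2(h+1/\alpha)+20$.

\begin{lemma}\label{lem:complete}
Let $\mc F$ be a packing of triangles in $D$ such that $\mc P\cup\{F^*\}\cup\mc F$ is acyclic, and suppose the unused arcs of $D$ have out-degrees at most $6n(\log n)^{-A}$. Then some embedding of genus $g_{\min}$ has $\mc F$ as its set of faces contained in $D$.
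\end{lemma}
\begin{proof}
Let $W$ consist of $Z$ and the unused arcs of $D$. This digraph is balanced and connected. Its number $m$ of arcs is divisible by $3$, since this holds for $M-(3+t)$ and for the number of arcs in each of $\mc P,\mc F,X_0,X_1,X_2$. Let $v_0v_1\dots v_{m-1}$ be an Euler tour of $W$, with indices modulo $m$.

Form a template with free vertices $x_i,z_i,y_i$, whose colours are prescribed as follows.
\[\begin{array}{c|ccc}
&\kappa_0&\kappa_1&\kappa_2\\\hline
x_i&i&0&\kappa_2(v_i)+1\\
z_i&i+1&\kappa_1(v_{i+1})+1&\kappa_2(v_i)+2\\
y_i&i+2&\kappa_1(v_{i+1})+2&0
\end{array}\]
Its edges are those of the triangles $(v_i,x_i,z_i)$, to be placed in $X_2$, the triangles $(v_{i+1},z_i,y_i)$, to be placed in $X_1$, and the arcs $x_{i+1}\to y_i$, to be placed in $X_0$. All these arcs are forward for the relevant colouring. We use the same names for free vertices and their images.

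We impose one further restriction. For each $v$, start with its link $\Lambda_v$ in $\mc P\cup\{F^*\}\cup\mc F$. On placing $z_i$, add the step $z_i\to v_{i+1}$ to $\Lambda_{v_i}$, and require that no cycle is created. This excludes at most one image, namely the end of the path through $v_{i+1}$.

By Lemma~\ref{lem:reserve}, we can apply Lemma~\ref{lem:place} with $\beta=d^4/30$ and $\eta=O((\log n)^{-A})$. The image of the template has maximum degree $o(d^{h+1/\alpha}n)$. Add the triangles
\begin{equation}\label{eq:cover}
(v_i,v_{i+1},z_i)\quad\text{and}\quad(y_i,v_{i+1},x_{i+1})
\end{equation}
to our packing, for all $i$. They use all arcs of $W$, and all arcs of the template except those of the paths $x_i\to z_i\to y_i$.

Remove the template arcs from $X_0,X_1,X_2$, and then add these paths, which are $0$-forward, to $X_0$. The digraphs $X_1$ and $X_2$ have lost only triangles, so they are still balanced. So is $X_0$: each $x_i$ loses and gains an outgoing arc, each $y_i$ loses and gains an incoming arc, and each $z_i$ gains one arc of each kind. Only $o(d^{h+1/\alpha}n)$ arcs have changed at any vertex. By Lemma~\ref{lem:reserve}, all three underlying graphs satisfy the hypotheses of Theorem~\ref{thm:keevash}, so the three digraphs can be partitioned into directed triangles.

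We now have a decomposition $\mc D$ with $f_{\max}$ members. Each cycle in the link of $v$ contains a step $x\to y$ outside $\Lambda_v$. This step belongs to a triangle from \eqref{eq:cover} or from Theorem~\ref{thm:keevash}. The only arcs of these triangles outside $R$ are the arcs $v_i\to v_{i+1}$, and the corresponding steps were included in $\Lambda_{v_i}$. Hence $v\to y$ lies in $R$.

Lemma~\ref{lem:switches} therefore turns $\mc D$ into an embedding with $f_{\max}$ faces. Every face outside $\mc F$ uses an arc outside $D$.
\end{proof}

\subsection{Counting the embeddings}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:min}]
The digraph $D$ has $N=(1-O(d))n^2$ arcs. Take the set of triangles given by Lemma~\ref{lem:boost}, for which $\Delta=(1-O(d))n$. Apply Lemma~\ref{lem:process} with $k=3$, $\mc F_0=\mc P\cup\{F^*\}$ and $s=\lfloor(1-(\log n)^{-A})N/3\rfloor$. Since $d\log n=o(1)$, we obtain at least
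\[\Delta^se^{s-N-o(n^2)}=\big(e^{-2}n\big)^{n^2/3}e^{-o(n^2)}\]
packings satisfying the hypotheses of Lemma~\ref{lem:complete}. They give distinct embeddings of genus $g_{\min}$.
\end{proof}

\begin{remark}
We have considered only orientable surfaces. For $n\equiv0,1\pmod3$, the analogous heuristic for families of undirected triangles covering each edge twice suggests that $K_n$ has $(\sqrt2\,e^{-2}n+o(n))^{n^2/3}$ nonorientable triangular embeddings. We have not proved this. It would require a version of Lemma~\ref{lem:switches} for undirected links.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG95} D. Archdeacon and D. A. Grable, \emph{The genus of a random graph}, Discrete Math. \textbf{142} (1995).

\bibitem{BB19} P. Bennett and T. Bohman, \emph{A natural barrier in random greedy hypergraph matching}, Combin. Probab. Comput. \textbf{28} (2019).

\bibitem{BGGS00} C. P. Bonnington, M. J. Grannell, T. S. Griggs and J. \v Sir\'a\v n, \emph{Exponential families of non-isomorphic triangulations of complete graphs}, J. Combin. Theory Ser. B \textbf{78} (2000).

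\bibitem{CHMMS24} J. Campion Loth, K. Halasz, T. Masa\v r\'ik, B. Mohar and R. \v S\'amal, \emph{Random embeddings of graphs: the expected number of faces in most graphs is logarithmic}, Proc. SODA 2024.

\bibitem{Duk66} R. A. Duke, \emph{The genus, regional number, and Betti number of a graph}, Canad. J. Math. \textbf{18} (1966).

\bibitem{Fre75} D. A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975).

\bibitem{GKLO23} S. Glock, D. K\"uhn, A. Lo and D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023).

\bibitem{GG08} M. J. Grannell and T. S. Griggs, \emph{A lower bound for the number of triangular embeddings of some complete graphs and complete regular tripartite graphs}, J. Combin. Theory Ser. B \textbf{98} (2008).

\bibitem{GK10} M. J. Grannell and M. Knor, \emph{A lower bound for the number of orientable triangular embeddings of some complete graphs}, J. Combin. Theory Ser. B \textbf{100} (2010).

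\bibitem{GK12} M. J. Grannell and M. Knor, \emph{On the number of triangular embeddings of complete graphs and complete tripartite graphs}, J. Graph Theory \textbf{69} (2012).

\bibitem{GF87} J. L. Gross and M. L. Furst, \emph{Hierarchy for imbedding-distribution invariants of a graph}, J. Graph Theory \textbf{11} (1987).

\bibitem{Kee18a} P. Keevash, \emph{Counting designs}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{Kee18b} P. Keevash, \emph{The existence of designs II}, arXiv:1802.05900.

\bibitem{KV01} V. P. Korzhik and H.-J. Voss, \emph{On the number of nonisomorphic orientable regular embeddings of complete graphs}, J. Combin. Theory Ser. B \textbf{81} (2001).

\bibitem{KV02} V. P. Korzhik and H.-J. Voss, \emph{Exponential families of non-isomorphic non-triangular orientable genus embeddings of complete graphs}, J. Combin. Theory Ser. B \textbf{86} (2002).

\bibitem{KSS} M. Kwan, A. Sah and M. Sawhney, \emph{Enumerating matroids and linear spaces}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023).

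\bibitem{MT01} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Rin74} G. Ringel, \emph{Map Color Theorem}, Springer, 1974.

\bibitem{RT95} V. R\"odl and R. Thomas, \emph{On the genus of a random graph}, Random Structures Algorithms \textbf{6} (1995).

\bibitem{Sta91} S. Stahl, \emph{An upper bound for the average number of regions}, J. Combin. Theory Ser. B \textbf{52} (1991).

\bibitem{Xuo79} N. H. Xuong, \emph{How to determine the maximum genus of a graph}, J. Combin. Theory Ser. B \textbf{26} (1979).

\end{thebibliography}

\end{document}
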